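# Shortest thick paths and minimum-cost flows among many holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that geometric minimum-cost flows can be computed in polynomial time in polygonal domains with any number of holes. In a domain with $n$ vertices, we find $K$ disjoint unit-width source-sink paths of minimum total length exactly, in time polynomial in $n$ and $\log K$. We also find a continuous flow of any prescribed feasible value whose cost is optimal up to an error $\varepsilon$, in time polynomial in $n$ and $\log(1/\varepsilon)$. Both algorithms run on a real RAM. Earlier algorithms were exponential in the number of holes or restricted to monotone flows.

## 1 Introduction

We consider the following question:

> *A given amount of traffic must cross a polygonal domain from a source edge to a sink edge, and each unit of traffic occupies a lane of unit width. How should the lanes be laid out among the holes so that the total distance traveled is as small as possible?*

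If the lanes are indivisible, this asks for *shortest thick paths*. If traffic may be split arbitrarily, it asks for a *minimum-cost continuous flow*. Such problems arise in routing wires and in designing air lanes around hazardous weather [2, 14]. Their counterparts in graphs are classical and polynomially solvable [17].

In geometric domains, it is well understood how *much* traffic can be routed. Strang [16] proved the continuous MaxFlow/MinCut theorem. Mitchell [11] computed maximum flows in polygonal domains, and Arkin, Mitchell and Polishchuk [2] computed the maximum number of thick paths.

Less is known about minimizing the cost. Polishchuk and Mitchell [14] showed how to find shortest thick paths once their "threadings" among the $h$ holes are specified. Trying all threadings takes $O((K+1)^h\,h!\,\mathrm{poly}(n,K))$ time. They also gave the first algorithms for minimum-cost continuous flows. Eriksson-Bique, Polishchuk and Sysikaski [6] used a convex program on potentials to approximate the cheapest *monotone* flow, in which every streamline must be $x$-monotone. To our knowledge, the complexity of the unrestricted problems with many holes has remained open. We show that both are polynomial. (The NP-hardness results of [14] for thick paths concern prescribed terminal pairs. Our paths share one source and one sink.)

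We assign potentials, or *labels*, to the holes, as in [6]. Without monotonicity, the labels do not determine the threadings. Our main step is to let every lane be accompanied by additional curves, such as loops around holes. This relaxation does not change the optimum. It turns each lane into an independent minimum cut, and it makes the total cost a convex function of the labels. We compute the cuts in an arrangement, as Abrahamsen et al. [1] do for fences between red and blue polygons. Splitting a potential into nested minimum cuts is a familiar idea in total variation minimization [4], and the discrete convexity we use is known for potentials in graphs [10, 12].

**Overview of the results.** Section 3 treats fixed labels. We show that the independently computed cuts keep the right distance from each other, and that they form polynomially many bundles of parallel curves, regardless of the amount of traffic. Section 4 proves convexity and optimizes the labels. Table 1 summarizes the results.

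| | Earlier work | This paper |
|---|---|---|
| $K$ thick paths | exponential in $h$ [14] | exact, $\mathrm{poly}(n,\log K)$ (Theorem 12) |
| Continuous flow | approximation for monotone flows [6] | all flows, $\mathrm{poly}(n,\log\frac1\varepsilon)$ (Theorem 14) |

*Table 1: Minimizing the cost in a domain with arbitrarily many holes.*

## 2 Preliminaries

Let $P$ be a closed polygonal domain with $n$ vertices, $h$ holes and Euclidean diameter $\Delta$, bounded by disjoint simple polygons. Let $\bar P$ be $P$ with its holes filled in, and let $d$ denote geodesic distance in $P$. The *source* $S$ and the *sink* $T$ are disjoint edges of the outer boundary; we call them the *gates*. Removing their relative interiors from $\partial P$ leaves $h+2$ closed connected sets, the *obstacles*: the bottom $\mathcal B$, the top $\mathcal T$, and the boundaries of the holes. Every vertex of $P$ belongs to an obstacle.

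An *$S$-$T$ path* is a simple rectifiable curve in $P$ from $S$ to $T$ that avoids the obstacles and meets the gates only at its ends. It splits $\bar P$ into a part *below* it, containing $\mathcal B$, and a part *above* it. A set of *thick paths* is a set of $S$-$T$ paths at geodesic distance at least $1$ from each other and at least $1/2$ from the obstacles. Its cost is the total length of the paths.

A *flow* is a measurable vector field $f$ on $P$ with $|f|\le1$ that is divergence-free and has zero normal component on the obstacles, both in the weak sense. Its *value* $V$ is the flux through $S$, and its *cost* is $\int_P|f|$. Equivalently, $f$ is the gradient, rotated by $90^\circ$, of a *stream function* $\psi$ that is 1-Lipschitz with respect to $d$, is constant on each obstacle, and equals $0$ on $\mathcal B$ and $V$ on $\mathcal T$. By the coarea formula [7], the cost is the integral over $\tau$ of the length of $\{\psi=\tau\}$. It is also the integral of the perimeter of $\{\psi<\tau\}$ inside $P$.

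A *labeling* $x$ assigns a number $x_O\in[0,V]$ to each obstacle $O$ so that
$$x_{\mathcal B}=0,\qquad x_{\mathcal T}=V,\qquad |x_O-x_{O'}|\le d(O,O')\ \text{ for all }O,O'.\tag{1}$$
For a point $p\in O$ we write $x_p=x_O$. For thick paths we set $V=K$ and use integer labelings.

The constraints (1) are difference constraints, so one shortest path computation finds a labeling or shows that none exists. This is the critical graph computation of [9, 11]. For integer labelings the distances are rounded down, as in [2].

Shortest thick paths contain circular arcs. We therefore work on a real RAM that can find roots of constant-degree polynomials and evaluate inverse trigonometric functions. We use the fact that first-order formulas over the reals with constant degree and a constant number of variables can be processed in polynomial time [3].

We write $\vee$ and $\wedge$ for coordinatewise maximum and minimum, $x+\alpha$ for adding $\alpha$ to all coordinates of $x$, and $\chi_A$ for the indicator vector of $A$. Our algorithms use two known results.

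**Lemma 1** [15]**.** *Let a family of subsets $A\subseteq\{1,\dots,h\}$ be given by conditions of the forms "$i\notin A$" and "$i\in A\Rightarrow j\in A$". A submodular function on this family can be minimized with $\mathrm{poly}(h)$ evaluations and arithmetic operations.*

**Lemma 2** [12, 13]**.** *Let $g:\mathbb Z^h\to\mathbb R\cup\{\infty\}$ be finite exactly on a nonempty subset of $[0,K]^h$ given by bounds and difference constraints. Suppose that $g$ is $L^\natural$-convex, that is,*
$$g((x-\alpha)\vee y)+g(x\wedge(y+\alpha))\le g(x)+g(y)\tag{2}$$
*for all $x,y$ and all integers $\alpha\ge0$. Then $g$ can be minimized with $\mathrm{poly}(h,\log K)$ evaluations and arithmetic operations.*

## 3 Shortest fences for a fixed labeling

In this section the labeling $x$ is fixed. A *level* is a number $\tau\in(0,V)$ that is not a label. At level $\tau$, an obstacle $O$ and its points are *low* if $x_O<\tau$ and *high* otherwise. A lane at this level must keep the distance $r_O=|\tau-x_O|$ from $O$, to leave room for the traffic between them. Accordingly, define
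$$L_\tau=\{q\in P: d(q,O)<\tau-x_O\text{ for some }O\},$$
$$U_\tau=\{q\in P: d(q,O)<x_O-\tau\text{ for some }O\}.$$
These sets are open in $P$, and they are disjoint by (1). Their points are *forbidden*. The remaining points form the *free space* $R_\tau$.

A *strand* is a rectifiable curve in $R_\tau$ that is closed or has both ends on gates. A *fence* is a finite collection of strands such that a path in $\bar P$ from $\mathcal B$ to an obstacle $O$, avoiding the gates, crosses the strands an odd number of times if and only if $O$ is high. Crossings are counted as intersection numbers mod 2. They do not change under homotopies that avoid the obstacles and keep the ends of the strands on the gates. Let $\varphi_\tau(x)$ be the infimum of the total length of a fence.

We first compute a shortest fence at one level (Section 3.1). We then show that fences at different levels do not interfere (Section 3.2) and handle all levels together (Section 3.3). Section 3.4 returns to paths and flows.

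### 3.1 A shortest fence is a minimum cut

Let $C_v$ be the circle of radius $|\tau-x_v|$ around a vertex $v$. Let $\mathcal A_\tau$ be the arrangement in $P$ of these circles, their common tangents, and their tangents perpendicular to a gate. It has $O(n^4)$ cells.

**Observation 3.** *A point $q\in P$ is in $L_\tau$ if and only if it sees an obstacle point $p$ with $|qp|<\tau-x_p$. If $q\in R_\tau$ is in the closure of $L_\tau$, then it sees a point $p$ of a low obstacle $O$ with $|qp|=r_O=d(q,O)$, where $p$ is a vertex or the foot of a perpendicular from $q$ to an edge. The same holds for $U_\tau$, with $x_p-\tau$ and high obstacles.*

*Proof.* Let $d(q,O')<\tau-x_{O'}$. Follow a shortest path from $q$ to $O'$ up to its first obstacle point $p$, say on $O$. This part of the path is a segment, and by (1),
$$|qp|<\tau-x_{O'}-d(O,O')\le\tau-x_O.$$
The converse is immediate. For $q$ in the closure of $L_\tau$, the same argument gives $|qp|\le\tau-x_O$. If $q$ is free, equality holds and $p$ is a point of $O$ closest to $q$. Hence $p$ is a vertex or the foot of a perpendicular. ∎

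Thus the boundary of $L_\tau$ lies on circles of low vertices and on lines parallel to low edges. Each such line is tangent to the circles of the edge's endpoints. The same holds for $U_\tau$, so every cell of $\mathcal A_\tau$ lies in one of $L_\tau$, $U_\tau$, $R_\tau$.

Call a strand *taut* if it is a $C^1$ curve made of finitely many segments and arcs of the circles $C_v$, every arc has forbidden points along its inner side, and the ends of the strand, if any, are perpendicular to the gates.

**Lemma 4.** *Every strand is homotopic in $R_\tau$, with its ends sliding along the gates, to a shortest one. A shortest strand is taut or is a single point.*

*Proof.* The free space is compact and bounded by finitely many segments and circular arcs. As usual for such domains, a shortest homotopic curve exists and consists of finitely many segments and boundary arcs. It follows an arc only if the inner side is forbidden, since otherwise a chord is shorter. It remains to exclude corners and oblique ends.

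Let $\delta=\frac14\min_O r_O$. The forbidden set is a union of open geodesic balls of radius $\delta$. Indeed, if $d(q,O)<r_O$, take the point $m$ on a shortest path from $q$ to $O$ with $d(m,O)=\min\{d(q,O),r_O-\delta\}$. The ball around $m$ contains $q$ and is forbidden. If such a ball comes within distance $\delta$ of $R_\tau$, it contains no obstacle point. It is then a Euclidean disk, possibly truncated by gates that have its center on their inner side. In particular, its angles at a gate are at least $90^\circ$.

Such disks cannot come arbitrarily close to the apex inside a wedge of angle less than $180^\circ$ bounded by two free curves. Nor can they do so inside an acute wedge between a free curve and a gate. Both kinds of wedges are therefore free near the apex, so a corner or an oblique end could be shortcut. ∎

A taut strand lies on $\mathcal A_\tau$, except possibly when it is a single segment perpendicular to both gates. We call such a strand a *bar*.

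**Observation 5.** *A bar that touches the closure of the forbidden set lies on $\mathcal A_\tau$.*

*Proof.* Let $q$ be a point of contact, and take $p$ as in Observation 3. The segment $qp$ makes no acute angle with the bar, or the bar would contain forbidden points. If $q$ is an end of the bar, the angle is not obtuse either, because $qp\subseteq P$. So $qp$ is perpendicular to the bar. The bar's line is then tangent to $C_p$, or to the circles of the endpoints of the edge containing $p$. ∎

A *region* at level $\tau$ is a semialgebraic set $E\subseteq P$ that equals the closure of its interior, contains $L_\tau$, and avoids $U_\tau$. We write $\partial E$ for its boundary relative to $P$, and $|\partial E|$ for the length of this boundary. When intersecting regions, we discard lower-dimensional parts. Checking each edge of the overlay of $E$ and $E'$ gives
$$|\partial(E\cap E')|+|\partial(E\cup E')|\le|\partial E|+|\partial E'|.\tag{3}$$

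The boundary $\partial E$ is a finite graph in $R_\tau$ whose vertices off the gates have even degree. *Every* decomposition of it into closed trails and gate-to-gate trails is a fence. Hence $|\partial E|\ge\varphi_\tau(x)$. We call $E$ *optimal* if equality holds.

**Lemma 6.** *The boundary of an optimal region consists of disjoint simple taut strands. There is an optimal region $E_\tau$ contained in all the others, and it can be computed in polynomial time. Every bar of $\partial E_\tau$ touches the closure of $L_\tau$.*

*Proof.* Let $E$ be optimal. In every decomposition of $\partial E$, all strands are shortest in their homotopy classes, and hence taut. If three edges met at a point, two of them would form an angle less than $180^\circ$, and some decomposition would have a corner there. An edge that reaches a gate can be made the end of a strand, so it is perpendicular to the gate. Two such edges at one point would again give a corner. This proves the first claim.

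Next, take any fence. (One exists, since the closure of $L_\tau$ is a region.) Shorten its strands by Lemma 4, and slide each bar until it touches the closure of the forbidden set. The fence now lies on $\mathcal A_\tau$. Take the union of the closed cells reached from $\mathcal B$ with an even number of crossings. Every point of $L_\tau$ is joined within $L_\tau$ to a low obstacle, and every point of $U_\tau$ is joined within $U_\tau$ to a high one. So this union is a region, and its boundary is no longer than the fence.

Consequently, $\varphi_\tau(x)$ is the value of a minimum cut between the cells in $L_\tau$ and the cells in $U_\tau$ in the dual graph of $\mathcal A_\tau$, with lengths as capacities. Let $E_\tau$ correspond to the minimum cut with the smallest source side. One maximum flow computation finds it.

Finally, let $E$ be any optimal region. If a bar of $\partial E$ does not touch the closure of $L_\tau$, slide it into $E$ until it does. The region shrinks and stays optimal, so by the first claim the bar meets no other strand on the way. After treating all bars we have an optimal union of cells, which contains $E_\tau$. Thus $E\supseteq E_\tau$. Applying the same argument to $E=E_\tau$ proves the last claim. ∎

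An arc of $\partial E_\tau$ is *convex* if $E_\tau$ lies on its inner side, and *concave* otherwise. By tautness, a convex arc lies on the boundary of $L_\tau$, and hence on the circle of a low vertex. A concave arc lies on the boundary of $U_\tau$ and on the circle of a high vertex.

### 3.2 Fences at different levels keep their distance

The definition of $E_\tau$ does not mention the other levels. Nevertheless, the fences leave enough room for each other.

**Lemma 7.** *Let $\tau<\sigma$ be levels, and let $W$ be the closure of $P\setminus E_\sigma$. Then $d(E_\tau,W)\ge\sigma-\tau$.*

*Proof.* We have $L_\tau\subseteq L_\sigma$ and $U_\sigma\subseteq U_\tau$. So $E_\tau\cap E_\sigma$ is a region at level $\tau$, and $E_\tau\cup E_\sigma$ is a region at level $\sigma$. By (3) both are optimal, and Lemma 6 gives $E_\tau\subseteq E_\sigma$.

Assume, by contradiction, that a closest pair $q\in E_\tau$, $q'\in W$ has $d(q,q')<\sigma-\tau$. Then $q\in\partial E_\tau\subseteq R_\tau$ and $q'\in\partial E_\sigma\subseteq R_\sigma$. (If $q=q'$, this follows from $E_\tau\subseteq E_\sigma$.) For every obstacle $O$,
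$$d(q,O)+d(O,q')\ge|\tau-x_O|+|\sigma-x_O|\ge\sigma-\tau.$$
So a shortest path from $q$ to $q'$ avoids the obstacles, and is a segment.

The point $q$ is not in the closure of $L_\tau$, since otherwise $q'\in L_\sigma$. Hence $\partial E_\tau$ has no convex arc near $q$, and its tangent line at $q$ lies in $E_\tau$, locally and within $P$. Symmetrically, $q'$ is not in the closure of $U_\sigma$, and the tangent line of $\partial E_\sigma$ at $q'$ lies locally in $W$.

The two tangents are parallel. There are three cases:

- If $q=q'$, this holds because the regions are nested and their boundaries are taut.
- If $q\ne q'$ and neither point is on a gate, both tangents are perpendicular to $qq'$, since the pair is closest.
- If $q\neq q'$ and one point is on a gate, its tangent is the inward normal of that gate. The segment $qq'$ lies in $P$ and makes no acute angle with this normal, so it runs along the gate. Both points are then on the gate, and both tangents are perpendicular to it.

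We can therefore translate both points slightly along the common tangent direction and obtain a closest pair again. This works in both directions, or only inward when the points are on a gate. The translated point $q$ is again on $\partial E_\tau$, so the strand is straight there. Limits of closest pairs are closest pairs, so the motion can be continued in both directions until the points reach the gates.

The strand through $q$ is thus a bar, and each of its points belongs to a closest pair. As shown above, none of these points is in the closure of $L_\tau$. This contradicts Lemma 6. ∎

### 3.3 Going through all the levels

We cannot afford a minimum cut for every level. Instead, we use the fact that a fence moves parallel to itself as the level changes.

Let $\nu(q)$ be the unit normal of $\partial E_\tau$ at $q$, pointing out of $E_\tau$. The *offset* of $\partial E_\tau$ by $t$ is its image under $q\mapsto q+t\nu(q)$. Let $\kappa_\tau$ be the total angle of the convex arcs of $\partial E_\tau$ minus the total angle of its concave arcs.

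**Lemma 8.** *In polynomial time we can find polynomially many critical values, including all labels, with the following property. If $\tau$ and $\tau+t$ lie in the same open interval between consecutive critical values, then the offset of $\partial E_\tau$ by $t$ is a fence at level $\tau+t$, of length $\varphi_\tau(x)+t\kappa_\tau$. Moreover, $\kappa_\tau$ belongs to a known set $\Sigma$ of $O(n)$ numbers.*

*Proof.* Put $a_\tau(v,\nu)=v+(\tau-x_v)\nu$. A point $q$ on an arc of $\partial E_\tau$ around $v$ equals $a_\tau(v,\nu(q))$, whether the arc is convex or concave. If a segment with normal $\nu$, possibly of length zero, joins arcs around $u$ and $v$, then
$$\langle\nu,v-u\rangle=x_v-x_u.\tag{4}$$
This condition does not involve $\tau$.

Let $N$ be the set of the $O(n^2)$ unit vectors that satisfy (4) for some $u\ne v$ or are parallel to a gate. Define polynomially many *pieces*, each varying with $\tau$:

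- the arc traced by $a_\tau(v,\nu)$ as $\nu$ moves between two consecutive vectors of $N$;
- the segment from $a_\tau(u,\nu)$ to $a_\tau(v,\nu)$, where $u\neq v$ and (4) holds;
- for $\nu$ parallel to a gate, the perpendicular from $a_\tau(v,\nu)$ to the line of that gate;
- for $\nu$ parallel to both gates, the common perpendicular of their lines that is collinear with $a_\tau(v,\nu)$.

The boundary $\partial E_\tau$ is a union of pieces whose vectors $\nu$ are its outward normals. For bars, this follows from the last claim of Lemma 6 and the proof of Observation 5. Replacing $\tau$ by $\tau+t$ turns each of these pieces into its offset.

By Observation 3, the statement "this piece lies in $R_\tau$" is a first-order formula in $\tau$ of size $O(n)$, with constant degree and a constant number of variables. Its truth value changes at polynomially many values of $\tau$, which we can compute. These values, over all pieces, and the labels are the critical values.

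Between consecutive critical values the offset therefore stays free, and the same obstacles stay low. The ends of the strands stay on the gates, since the endpoints of the gates are forbidden. Offsetting is thus a homotopy that avoids the obstacles, and the result is a fence. Segments keep their lengths and arcs keep their angles. Convex radii change by $t$ and concave radii by $-t$. This gives the stated length.

The arcs are non-overlapping parts of $n$ circles, so $|\kappa_\tau|\le2\pi n$. Orient the strands with $E_\tau$ on their left. Then $\kappa_\tau$ is their total signed turning angle. Each gate has one endpoint in $E_\tau$ and one outside. It thus carries an odd number of strand ends, which are alternately initial and final, and all of them are perpendicular to it. Hence $\kappa_\tau\equiv\pm\theta\pmod\pi$, where $\theta$ is the angle between the gates. This leaves $O(n)$ possible values. ∎

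**Lemma 9.** *The function $\tau\mapsto\varphi_\tau(x)$ is piecewise linear with polynomially many pieces, and it can be computed in polynomial time. Within each open piece between consecutive breakpoints and critical values, the boundaries $\partial E_\tau$ are offsets of one another.*

*Proof.* Let $(a,b)$ be an interval between consecutive critical values. By Lemma 8, a minimum cut at $c\in(a,b)$ gives a linear function $\ell_c$, with slope in $\Sigma$, such that $\ell_c\ge\varphi$ on $(a,b)$ with equality at $c$. So $\varphi$ is concave on $(a,b)$ and has $O(n)$ linear pieces there.

We first compute the limit $\varphi_{a+}$. The arrangement, including which cells are forbidden, has a fixed combinatorial structure for all $\tau$ slightly larger than $a$. We find this structure by evaluating the algebraic predicates at $a$ plus an infinitesimal. A minimum cut with the limiting edge lengths then has value $\varphi_{a+}$.

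Next we find a point on the first linear piece. Start with any $c\in(a,b)$. Intersect $\ell_c$ with all lines through $(a,\varphi_{a+})$ whose slopes lie in $\Sigma$ and differ from that of $\ell_c$. Move $c$ to the leftmost intersection in $(a,c]$, if there is one.

Suppose that $c$ was not on the first piece. Then the line of that piece meets $\ell_c$ at some $c^*\in(a,c)$. If $\varphi_{c^*}=\ell_c(c^*)$, the new point is on the first piece. Otherwise $\varphi<\ell_c$ on $(a,c^*]$, so the slope at the new point is strictly larger. Hence $|\Sigma|$ steps reach the first piece. We find the last piece symmetrically.

The remaining pieces are found by the method of Eisner and Severance [5]. We evaluate $\varphi$ where two known lines intersect, which either confirms a breakpoint or gives a line of intermediate slope. Critical values that are levels are evaluated individually.

For the last claim, let $\tau<\sigma$ lie in one open piece. The offset of $\partial E_\tau$ by $\sigma-\tau$ has length $\varphi_\sigma(x)$. The region $E'$ on its even side is therefore optimal, so $E'\supseteq E_\sigma$. Every point of $E'\setminus E_\tau$ is swept during the offsetting, and so lies within distance $\sigma-\tau$ of $E_\tau$. By Lemma 7, and since $E_\sigma$ is closed, such a point lies in $E_\sigma$. Thus $E'=E_\sigma$. The offset contains $\partial E_\sigma$ and has the same length, so the two coincide. ∎

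### 3.4 From fences to paths and flows

Define
$$F(x)=\int_0^V\varphi_\tau(x)\,d\tau,\qquad G(x)=\sum_{i=1}^K\varphi_{i-1/2}(x),$$
where $G$ is defined for integer labelings with $V=K$. By Lemma 9 we can evaluate $F$ in time polynomial in $n$. Summing arithmetic progressions, we can evaluate $G$ in time polynomial in $n$ and $\log K$.

A *bundle* is a family of offsets of one $S$-$T$ path, taken over an interval of levels or over the half-integers in such an interval.

**Theorem 10.** *The minimum cost of $K$ thick paths is the minimum of $G$ over integer labelings. The infimum of the costs of flows of value $V$ is the infimum of $F$ over labelings. Given $x$, a solution of cost at most $G(x)$ or $F(x)$, respectively, can be computed in polynomial time as a list of $\mathrm{poly}(n)$ bundles.*

*Proof.* **From a labeling to a solution.** Among simple strands, only $S$-$T$ paths separate $\mathcal B$ from $\mathcal T$. So $\partial E_\tau$ contains one; let $\gamma_\tau$ be the lowest. By Lemma 7,
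$$d(\gamma_\tau,\gamma_\sigma)\ge|\sigma-\tau|.\tag{5}$$
By Lemma 9 these paths form polynomially many bundles. If $x$ is integral, every $r_O$ is at least $1/2$ at half-integer levels. Then $\gamma_{1/2},\dots,\gamma_{K-1/2}$ are thick paths of cost at most $G(x)$.

For flows we also need the paths to be ordered. If $\tau<\sigma$, then $\gamma_\sigma$ avoids $E_\tau$, while $\mathcal B\subseteq E_\tau$. Some strand of $\partial E_\tau$ thus separates $\gamma_\sigma$ from $\mathcal B$, and only an $S$-$T$ path can do so. Hence $\gamma_\tau$ is below $\gamma_\sigma$.

Let $\psi(q)$ be the infimum of the levels $\tau$ for which $q$ is below $\gamma_\tau$, or $V$ if there is none. This function is constant on each obstacle, equals $0$ on $\mathcal B$, and equals $V$ on $\mathcal T$. If $\psi(q)<\tau<\sigma<\psi(q')$, every path from $q$ to $q'$ meets both $\gamma_\tau$ and $\gamma_\sigma$. So $\psi$ is 1-Lipschitz by (5). For almost all $\tau$, the set $\{\psi<\tau\}$ agrees, up to measure zero, with the part of $P$ below $\gamma_\tau$. The cost of the flow is therefore $\int_0^V|\gamma_\tau|\,d\tau\le F(x)$.

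**From thick paths to a labeling.** Number the paths from bottom to top, and let $x_O$ be the number of paths below $O$. A curve from $O$ to $O'$ must cross $|x_O-x_{O'}|$ of the paths, which gives (1). In the same way, the $i$th path is at distance at least $|i-\frac12-x_O|$ from $O$. It is thus a fence at level $i-\frac12$, and the total length is at least $G(x)$.

**From a flow to a labeling.** Extend the stream function $\psi$ to $\bar P$ by constants. For almost every $\tau\in(0,V)$, the set $\{\psi=\tau\}$ has finite length and avoids the obstacles. Consider only such $\tau$.

Let $A_\tau$ be the component of $\{\psi<\tau\}$ containing $\mathcal B$. Its boundary in $\bar P$ separates $\mathcal B$ from $\mathcal T$, so it contains a continuum joining $S$ to $T$. A continuum of finite length is arcwise connected [8, Chapter 3]. Hence this boundary contains an $S$-$T$ path $\pi_\tau\subseteq\{\psi=\tau\}$.

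For $\tau<\sigma$, the closure of $A_\tau$ is connected and avoids $\pi_\sigma$, so $\pi_\tau$ is below $\pi_\sigma$. Also $d(\pi_\tau,\pi_\sigma)\ge\sigma-\tau$, because $\psi$ is 1-Lipschitz.

Let $x_O$ be the supremum of those $\tau$ for which $O$ is above $\pi_\tau$, or $0$ if there is none. Every $\pi_\sigma$ with $\sigma$ strictly between $\tau$ and $x_O$ separates $\pi_\tau$ from $O$. Therefore $d(\pi_\tau,O)\ge|\tau-x_O|$. The same argument gives (1). So $\pi_\tau$ is a fence for $x$ at almost every level $\tau$, and by the coarea formula the cost of the flow is at least $F(x)$. ∎

## 4 Polynomial-time algorithms

It remains to choose the labels. Here we use the additional strands allowed in a fence: they make regions closed under union and intersection.

**Lemma 11.** *Let $x,y$ be labelings and let $\alpha\ge0$. Then $x'=(x-\alpha)\vee y$ and $y'=x\wedge(y+\alpha)$ are labelings, and*
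$$F(x')+F(y')\le F(x)+F(y).$$
*If $x$, $y$ and $\alpha$ are integral, the same inequality holds for $G$.*

*Proof.* Adding constants and taking maxima or minima preserve the inequalities in (1). Both $x'$ and $y'$ take values in $[0,V]$, with $0$ on $\mathcal B$ and $V$ on $\mathcal T$. So they are labelings.

Extend the definitions of $L_\tau$ and $U_\tau$ to all real $\tau$. Put $E_\tau=\emptyset$ for $\tau<0$ and $E_\tau=P$ for $\tau>V$, with $\varphi_\tau=0$ in both cases. Let $E=E_{\tau+\alpha}(x)$ and $E'=E_\tau(y)$. The definitions give
$$L_\tau(x')\subseteq L_{\tau+\alpha}(x)\cap L_\tau(y),\qquad U_\tau(x')=U_{\tau+\alpha}(x)\cup U_\tau(y),$$
$$L_{\tau+\alpha}(y')=L_{\tau+\alpha}(x)\cup L_\tau(y),\qquad U_{\tau+\alpha}(y')\subseteq U_{\tau+\alpha}(x)\cap U_\tau(y).$$
Hence $E\cap E'$ is a region for $x'$ at level $\tau$, and $E\cup E'$ is a region for $y'$ at level $\tau+\alpha$. By (3),
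$$\varphi_\tau(x')+\varphi_{\tau+\alpha}(y')\le\varphi_{\tau+\alpha}(x)+\varphi_\tau(y).$$
This holds whenever $\tau$ is not a label of $y$ and $\tau+\alpha$ is not a label of $x$. Integrate over all real $\tau$, or sum over all half-integers. ∎

### 4.1 Shortest thick paths

View $G$ as a function of the $h$ labels of the holes, equal to $\infty$ outside the integer labelings. If there is no integer labeling, then $K$ thick paths do not exist, by Theorem 10. Otherwise Lemma 11 says that $G$ satisfies (2). We minimize $G$ by Lemma 2 and construct the paths by Theorem 10. We obtain the following result.

**Theorem 12.** *Given a polygonal domain with $n$ vertices, a source, a sink and an integer $K$, we can find $K$ thick paths of minimum total length, or report that $K$ thick paths do not exist, in time polynomial in $n$ and $\log K$. The paths are reported as $\mathrm{poly}(n)$ bundles.*

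### 4.2 Minimum-cost flows

For flows the labels are real. Rounding them to a grid may violate (1), for instance when $V$ is the maximum flow value. We therefore descend on $F$ directly. We assume $h\ge1$, since otherwise there is at most one labeling.

We need an upper bound on $F$. The boundary of $L_\tau$ lies on at most $n$ circles and $2n$ lines. Inside $P$, each circle has length at most $\pi\Delta$ and each line has length at most $\Delta$. Thus
$$0\le F\le M,\qquad\text{where } M=6nV\Delta.$$

A *move* from $x$ is a labeling of the form $x\pm\lambda\chi_A$, where $\lambda\ge0$ and $A$ is a set of holes. Its *gain* is the decrease in $F$.

**Lemma 13.** *If $F(y)<F(x)$, some move from $x$ gains at least $(F(x)-F(y))/h$.*

*Proof.* Suppose first that the largest entry $m$ of $y-x$ is positive. Let $A$ be the set on which it is attained, and let $\alpha\ge0$ be the next largest entry. (The entry at $\mathcal B$ is zero.) Then $z=(y-\alpha)\vee x=x+(m-\alpha)\chi_A$ is a move. For $\tilde y=y\wedge(x+\alpha)$, Lemma 11 gives
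$$F(x)-F(y)\le\bigl(F(x)-F(z)\bigr)+\bigl(F(x)-F(\tilde y)\bigr).$$

If $y\le x$, define $m$, $A$ and $\alpha$ from $x-y$ instead. The same inequality then holds with $z=x\wedge(y+\alpha)=x-(m-\alpha)\chi_A$ and $\tilde y=(x-\alpha)\vee y$.

In both cases $\tilde y-x$ has fewer distinct nonzero entries than $y-x$. Repeating the argument with $\tilde y$ gives at most $h$ moves from $x$ whose gains sum to at least $F(x)-F(y)$. ∎

**Algorithm.** Fix an integer $J$ and start from any labeling. The *slacks* of the current labeling $x$ are the positive numbers among $x_O$, $V-x_O$ and $d(O,O')-(x_O-x_{O'})$. For every slack $s$, every $j\in\{0,\dots,J\}$ and both signs, minimize $F(x\pm2^{-j}s\,\chi_A)$ over the sets $A$ that give a labeling. This function of $A$ is submodular by Lemma 11 with $\alpha=0$, and its domain has the form required by Lemma 1. Make the best move found, and repeat.

To analyze one round, let $x+\lambda e$, with $e=\pm\chi_A$, be the move given by Lemma 13. The largest feasible step in direction $e$ is a slack $s$. Put $g(t)=F(x+te)$ for $t\in[0,s]$. Applying Lemma 11 to two points of this segment, the larger one first and with $\alpha$ equal to half the difference of their parameters, shows that $g$ is midpoint convex. Since $g$ is bounded, it is convex. There are two cases.

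- If $\lambda\ge2^{-J}s$, the algorithm tries a step in $[\lambda/2,\lambda]$. By convexity, this step achieves at least half the gain.
- If $\lambda<2^{-J}s$, then $2^{-J}s$ is a convex combination of $\lambda$ and $s$ with weight at most $2^{-J}$ on $s$. Hence $g(2^{-J}s)\le g(\lambda)+2^{-J}M$.

So one round reduces the error $\eta=F(x)-\inf F$ to at most $(1-\frac1{2h})\eta+2^{-J}M$. After $k$ rounds, the error is at most
$$\bigl(e^{-k/(2h)}+2h\,2^{-J}\bigr)M.$$
With $J=O(\log(n/\varepsilon))$ and $k=O(h\log(n/\varepsilon))$, this is at most $\varepsilon V\Delta$. Theorem 10 turns the final labeling into a flow.

**Theorem 14.** *Given a polygonal domain with $n$ vertices and diameter $\Delta$, a source, a sink, a value $V>0$ and $\varepsilon\in(0,1)$, we can do the following in time polynomial in $n$ and $\log(1/\varepsilon)$: either report that no flow of value $V$ exists, or find a flow of value exactly $V$ whose cost exceeds the optimum by at most $\varepsilon V\Delta$. The flow is reported as $\mathrm{poly}(n)$ bundles of $S$-$T$ streamlines.*

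The capacity constraint is satisfied exactly. Every flow of value $V$ costs at least $V\,d(S,T)$, so replacing $\varepsilon$ by $\varepsilon\,d(S,T)/\Delta$ gives a $(1+\varepsilon)$-approximation.

## 5 Conclusion

We gave polynomial-time algorithms for shortest thick paths and minimum-cost flows between two edges of a polygonal domain, with no restriction on the number of holes or on the shape of the paths. We did not optimize the exponents, and faster algorithms would be of interest. Our bounds are for the real RAM; in the bit model, even deciding feasibility involves sums of square roots. We leave open whether the dependence on $\log K$ can be removed, and whether the results extend to sources and sinks on holes, where the stream function is no longer single-valued.
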